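\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Ebb}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Interval sieves modulo prime powers, descent through scales,\\ and the integers not of the form $ap^2+b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

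\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked in 1979 whether every sufficiently large integer can be written as $ap^2+b$ with $p$ prime, $a\ge1$ and $0\le b<p$. Classical sieves show that the exceptions have density zero, but do not show that there are infinitely many. We prove unconditionally that the number of exceptions up to $x$ is
\[
\big(2e^{-\gamma}+o(1)\big)\frac{x}{\log x}.
\]
So the answer is no, and the Mertens product, which miscounts the primes, counts these integers correctly. The same holds for $ap^k+b$ with $0\le b<f(p)$, for each $k\ge2$ and uniformly for $f(p)\ll p^{k-1}$. As consequences, no constant multiple of $p$ suffices as a range for $b$, and the primes that represent a random integer obey a Poisson law.

The proof sifts from the largest prime downwards. The survivors at each stage form a union of long intervals, and a mean-square estimate shows that the next block of primes removes its expected share of any such set. No estimate for higher correlations of the numbers $ap^k$ is needed.
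\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background and the two obstructions}

Call a positive integer $n$ \emph{exceptional} if it has no representation
\begin{equation}\label{eq:rep}
n=ap^2+b\qquad(p\text{ prime},\ a\ge1,\ 0\le b<p).
\end{equation}
By Lucas's theorem, this means that $p\nmid\binom np$ for every prime $p\le n$. The first exceptional integers are $1,2,3,6,7,14,15,22,23,30,31$. Let $\mathcal E(x)$ count those up to $x$.

Erd\H{o}s~\cite{ErMag,ErActa} asked whether there are only finitely many, and considered this unlikely. The question is Problem~676 in Bloom's list~\cite{Bloom}, whose formulation we follow. As recorded there, the sieve of Eratosthenes gives $\mathcal E(x)=o(x)$ and the Brun--Selberg sieve gives $\mathcal E(x)\ll x/(\log x)^c$ for some $c>0$. Erd\H{o}s also suggested that exceptions persist when $b<p$ is relaxed to $b<cp$ with a constant $c$. We know of no earlier proof that $\mathcal E(x)$ is unbounded.

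Each prime $p\le\sqrt x$ removes $p$ residue classes modulo $p^2$, so this is a sieve problem of dimension one. The usual methods meet two obstructions.
\begin{enumerate}[(1)]
\item \emph{The sifting limit.} The Chinese remainder theorem controls the joint condition at the primes dividing $d$ only when $d^2\le x$. Even a level of distribution $x$ would place the sifting range $\sqrt x$ exactly where the lower bound of the linear sieve vanishes.
\item \emph{Correlations of high order.} Inclusion--exclusion over the primes above $x^\eta$ asks for the number of clusters $a_1p_1^2\approx\dots\approx a_rp_r^2$, for every $r$, at scales down to the mean spacing of these numbers.
\end{enumerate}
We avoid both by using the shape of the removed set. The prime $p$ removes \emph{intervals} of length $p$, so primes of different sizes act at different scales.

\subsection{Summary of main results}

Fix an integer $k\ge2$ and a real number $\kappa\ge1$. A function $f$ from the primes to the nonnegative integers is \emph{admissible} if $f(p)\le\kappa p^{k-1}$ and $f(p)<p^k$ for all $p$. Put
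\[
\delta_p=\frac{f(p)}{p^k},\qquad V(z)=\prod_{p\le z}(1-\delta_p).
\]

\paragraph{1. The asymptotic formula.}

\begin{theorem}[Exactness of the sieve product]\label{thm:main}
As $x\to\infty$, uniformly for admissible $f$, the number of positive integers $n\le x$ that are not of the form $ap^k+b$ with $p$ prime, $a\ge1$ and $0\le b<f(p)$ is
\[
(1+o(1))\,x\,V(x^{1/k}).
\]
\end{theorem}

\begin{corollary}[Erd\H{o}s's problem]\label{cor:erdos}
We have $\mathcal E(x)\sim2e^{-\gamma}x/\log x$. Moreover, for each $c>0$ there is $C_c>0$ such that $(C_c+o(1))x/(\log x)^c$ integers up to $x$ are not of the form $ap^2+b$ with $p>c+1$ prime, $a\ge1$ and $0\le b<cp$.
\end{corollary}

Some restriction on $p$ is needed in the second statement, since a prime $p\le c$ represents every $n\ge p^2$.

\paragraph{2. The law of the representing primes.} Let $\mathcal R(n)$ be the set of primes $p$ for which \eqref{eq:rep} is soluble.

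\begin{theorem}[Local law and Poisson law]\label{thm:law}
As $x\to\infty$, the following hold.
\begin{enumerate}[(a)]
\item Uniformly for $\vartheta_p\in[0,1]$,
\[
\sum_{n\le x}\ \prod_{p\in\mathcal R(n)}\vartheta_p=(1+o(1))\,x\prod_{p\le\sqrt x}\Big(1-\frac{1-\vartheta_p}{p}\Big).
\]
\item For each fixed $j\ge0$,
\[
\#\{n\le x:|\mathcal R(n)|=j\}\sim2e^{-\gamma}\,\frac{x}{\log x}\,\frac{(\log\log x)^j}{j!}.
\]
\item Let $(\alpha_i,\beta_i]\subset(0,\frac12]$ be finitely many disjoint intervals with $\alpha_i>0$. For a uniformly random $n\le x$, the counts $|\mathcal R(n)\cap(x^{\alpha_i},x^{\beta_i}]|$ converge jointly to independent Poisson variables with means $\log(\beta_i/\alpha_i)$.
\end{enumerate}
\end{theorem}

\paragraph{3. Arbitrary intervals.} The order of magnitude in Corollary~\ref{cor:erdos} remains a lower bound wherever the intervals are placed.

\begin{theorem}[Shifted intervals]\label{thm:shift}
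For each prime $p\le\sqrt x$, remove any $p$ consecutive residue classes modulo $p^2$. Then at least $\big(4e^{-\gamma}(1-\log2)-o(1)\big)x/\log x$ integers in $[1,x]$ remain.
\end{theorem}

This theorem needs only Section~\ref{sec:small}, so it gives a shorter route to the infinitude of the exceptional integers.

\paragraph{4. The method and its sources.} We group the large primes into thin blocks and remove the blocks in decreasing order. Two facts drive the descent: the intervals of one block hardly overlap, and they are equidistributed in any union of much longer intervals. The small primes come last. Table~\ref{tab:ranges} shows the tools used in each range.

Removing intervals from the longest to the shortest is the scheme of Peres and Schlag~\cite{PS}, applied to polynomial sequences by Moshchevitin~\cite{Mo}. Their lower bounds rest on pointwise spacing. We use mean-square estimates instead, which allow the consecutive scales to be close enough for an asymptotic formula. The numbers $am^2$ were studied in almost all short intervals, through Dirichlet polynomials, by Gorodetsky, Matom\"aki, Radziwi\l\l\ and Rodgers~\cite{GMRR}. Extracting a small prime factor to gain a pointwise saving is the device of Matom\"aki and Radziwi\l\l~\cite{MR,MRnote}, which we combine with Tur\'an--Kubilius weights as in K\'atai~\cite{Ka}. Proposition~\ref{prop:level} is an analogue of the variance bounds for sifted sets of Hausman and Shapiro~\cite{HS} and Friedlander~\cite{Fr}. Lemma~\ref{lem:spacing} is a relative of the spacing lemma of Fouvry and Iwaniec~\cite{FoI}.

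\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Range of $p$} & \textbf{Equidistribution} & \textbf{Overlaps}\\
\midrule
$p\le X^\eta$ & Chinese remainder theorem & fundamental lemma\\
$X^\eta<p<X^{1/(k+1)}$ & small prime factor of $a$ & Farey spacing, divisors of $a$\\
$X^{1/(k+1)}<p<X^{1/k}$ & small prime factor of $a$ & prime pairs near a line\\
\bottomrule
\end{tabular}
\caption{The three ranges for $n\asymp X$. At $p=X^{1/(k+1)}$, the variables $a$ and $p$ have the same size.}
\label{tab:ranges}
\end{table}

\subsection{Notation}

The letters $p,p',q$ denote primes, and $e(\theta)=e^{2\pi i\theta}$. The parameter $X$ is large, and
\[
\cL=\log X,\qquad R=\exp(\cL^{4/5}),\qquad W=2^{\lceil\cL^{9/10}\rceil},\qquad I=[X,2X).
\]
We write $\Pbb$ and $\Ebb$ for probability and expectation under normalized Lebesgue measure on $I$. Given integers $c_p$, define for $p\le(2X)^{1/k}$
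\[
E_p=c_p+[0,f(p))+p^k\Z\subset\R,\qquad G(Y)=I\setminus\bigcup_{p>Y}E_p .
\]
Larger primes are ignored. Membership of $y$ in $E_p$ depends only on $\lfloor y\rfloor$. For squarefree $d$, put $E_d=\bigcap_{p\mid d}E_p$ and $\delta_d=\prod_{p\mid d}\delta_p$.

The mean of a periodic function $h$ is $\langle h\rangle$. If $h$ has period $m$ and $I'$ is an interval of length $X$, then
\begin{equation}\label{eq:periodic}
\Big|\frac1X\int_{I'}h-\langle h\rangle\Big|\le\frac{2m}{X}\,\langle|h|\rangle .
\end{equation}
Implied constants may depend on $k$ and $\kappa$. All estimates are uniform in $f$ and in the $c_p$.

\section{Coarse sets and the small primes}\label{sec:small}

In this section the shifts $c_p$ are arbitrary.

\subsection{Coarse sets and their level of distribution}

For $1\le Y\le X^{1/k}$, call $G\subseteq I$ \emph{$Y$-coarse} if it is a union of at most $X/(Y^{k-1}R^2)$ intervals.

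\begin{lemma}[Survivors are coarse]\label{lem:coarse}
We have $\Pbb(E_p)\le5\delta_p$. If $\mathcal P$ is a set of primes exceeding $YR^3$, then $I\setminus\bigcup_{p\in\mathcal P}E_p$ is $Y$-coarse.
\end{lemma}

\begin{proof}
At most $X/p^k+2\le5X/p^k$ intervals of $E_p$ meet $I$. This gives the first claim. It also shows that the set in question has $\ll1+X/(YR^3)^{k-1}$ components.
\end{proof}

\begin{proposition}[Level of distribution of a coarse set]\label{prop:level}
Let $2\le z\le D\le(X/R)^{1/(2k)}$. Let $F=\sum_d\lambda_d\ind_{E_d}$, where $\lambda_d\in[-1,1]$ is supported on squarefree $d\le D$ with all prime factors at most $z$. Then for every $z$-coarse set $G$ and every fixed $C$,
\[
\Ebb[\ind_GF]=\Pbb(G)\sum_d\lambda_d\delta_d+O_C(\cL^{-C}).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Orthogonal expansion.} Put $\psi_p=\ind_{E_p}-\delta_p$ and $\psi_r=\prod_{p\mid r}\psi_p$. Then
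\[
\widetilde F:=F-\sum_d\lambda_d\delta_d=\sum_{1<r\le D}w_r\psi_r,\qquad w_r=\sum_{d:\,r\mid d}\lambda_d\delta_{d/r}\ll\cL^{\kappa}.
\]
Here and below, $r$ is squarefree with all prime factors at most $z$. For an integer $H\ge1$, let
\[
M_Hh(y)=\frac1H\sum_{j=0}^{H-1}h(y+j),\qquad v_r(H)=\langle(M_H\psi_r)^2\rangle\le\langle\psi_r^2\rangle\le\delta_r.
\]
For integers $j,j'$, the function $\psi_r(y+j)\psi_{r'}(y+j')$ has a period at most $D^{2k}\le X/R$. By the Chinese remainder theorem, its mean is zero if $r\ne r'$, and its mean absolute value is at most $\prod_{p\mid rr'}2\delta_p$. The sum of the last quantity over $r,r'$ is at most $\prod_{p\le z}(1+6\delta_p)\ll\cL^{6\kappa}$. So \eqref{eq:periodic} gives, for every interval $I'$ of length $X$,
\begin{equation}\label{eq:variance}
\frac1X\int_{I'}(M_H\widetilde F)^2\ll\cL^{2\kappa}\sum_{r>1}v_r(H)+\frac{\cL^{8\kappa}}R .
\end{equation}
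In particular, $H=1$ gives $\int_X^{3X}\widetilde F^2\ll X\cL^{3\kappa}$.

\step{Step 2: The variance at $H=\lceil z^{k-1}R\rceil$.} Let $p$ be the largest prime factor of $r$, write $r=pr'$, and put $K(\theta)=H^{-1}\sum_{j<H}e(j\theta)$. View $\psi_p$ and $\psi_{r'}$ as periodic functions on $\Z$. By Parseval's identity,
\[
v_r(H)=\sum_{\theta}|\widehat\psi_{r'}(\theta)|^2\sum_{l\bmod p^k}|\widehat\psi_p(l/p^k)|^2\,|K(\theta+l/p^k)|^2,
\]
where $\theta$ runs over the multiples of $1/r'^k$ modulo $1$. We have $|\widehat\psi_p|\le\delta_p$ and $\sum_\theta|\widehat\psi_{r'}(\theta)|^2\le\delta_{r'}$. Also
\[
\sum_{l\bmod p^k}|K(\theta+l/p^k)|^2\le\frac{p^k}{H^2}\,\#\{0\le j,j'<H:j\equiv j'\ (\mathrm{mod}\ p^k)\}\le1+\frac{p^k}H .
\]
Hence $v_r(H)\le\kappa\delta_r(1/p+1/R)$. With $z_0=\exp(\sqrt\cL)$, the $r$ with $p>z_0$ therefore contribute $\ll\cL^\kappa/z_0$ to $\sum_rv_r(H)$.

If $1<r\le H^{1/(2k)}$, periodicity gives $|M_H\psi_r|\le r^k/H\le H^{-1/2}$. These $r$ contribute at most $R^{-1/2}$. For the remaining $r$ we use $v_r(H)\le\delta_r$ and Rankin's trick with exponent $\sigma=1/\log z_0$. Their contribution is at most
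\[
H^{-\sigma/(2k)}\prod_{p\le z_0}(1+e\,\delta_p)\ll\exp\big(-\cL^{3/10}/(2k)\big)\cL^{e\kappa}.
\]
By \eqref{eq:variance} and Cauchy--Schwarz, $\Ebb|M_H\widetilde F|\ll_C\cL^{-C}$.

\step{Step 3: Use of coarseness.} For $0\le j<H$, the symmetric difference of $G$ and $G+j$ lies in $[X,3X]$ and has measure at most $2jX/(z^{k-1}R^2)\le2X/R$. By Cauchy--Schwarz and the last bound of Step~1,
\[
\Ebb[\ind_G\widetilde F]=\Ebb[\ind_GM_H\widetilde F]+O(R^{-1/2}\cL^{2\kappa})\ll_C\cL^{-C}.\qedhere
\]
\end{proof}

\subsection{Removal of the small primes}

Since $\delta_p\le\min(\kappa/p,1-p^{-k})$, Mertens' theorem gives
\begin{equation}\label{eq:dimension}
\prod_{w\le p<w'}(1-\delta_p)^{-1}\ll\Big(\frac{\log w'}{\log w}\Big)^{\kappa}\qquad(2\le w<w').
\end{equation}
In particular $V(z)\gg(\log z)^{-\kappa}$.

We use the fundamental lemma of the sieve~\cite[Lemma~6.8]{FI} in the following form. Assume \eqref{eq:dimension}, and let $s=\log D/\log z$ be large in terms of $k$ and $\kappa$. Then there are $\lambda_d^\pm\in[-1,1]$, supported as in Proposition~\ref{prop:level}, such that
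\[
\sum_{d\mid m}\lambda_d^-\le\ind_{m=1}\le\sum_{d\mid m}\lambda_d^+,\qquad\sum_d\lambda_d^\pm\delta_d=\big(1+O(e^{-s})\big)V(z).
\]
The inequalities hold for every $m$ dividing $\prod_{p\le z}p$.

\begin{proposition}[Small primes act independently]\label{prop:small}
Fix a sufficiently small $\eta\in(0,1/(3k))$ and let $z=X^\eta$. As $X\to\infty$,
\[
\Pbb(G(1))=V(z)\Big\{\big(1+O(e^{-1/(3k\eta)})\big)\,\Pbb(G(z))+o(1)\Big\},
\]
where the $O$-constant does not depend on $\eta$.
\end{proposition}

\begin{proof}
Take $D=X^{1/(3k)}$, so that $s=1/(3k\eta)$. Let $S$ be the indicator of the complement of $\bigcup_{p\le z}E_p$, and let $S^\pm=\sum_d\lambda_d^\pm\ind_{E_d}$. Then $S^-\le S\le S^+$.

The set $G=G(zR^3)$ is $z$-coarse by Lemma~\ref{lem:coarse}. Applying Proposition~\ref{prop:level} to $S^\pm$ gives
\[
\Ebb[\ind_GS]=V(z)\big\{(1+O(e^{-s}))\Pbb(G)+o(1)\big\}.
\]
It remains to replace $G$ by $G(z)$. Their difference is covered by the $E_p$ with $z<p\le zR^3$, and these primes have $\sum\delta_p=o(1)$. Thus $\Pbb(G)=\Pbb(G(z))+o(1)$. For such $p$ and $d\le D$ we have $(pd)^k\le X^{3/4}$, so \eqref{eq:periodic} gives
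\[
\Ebb[\ind_{E_p}S]\le\Ebb[\ind_{E_p}S^+]=\delta_p\sum_d\lambda_d^+\delta_d+O(\delta_pX^{-1/4}\cL^\kappa)\ll\delta_pV(z).
\]
Hence $\Pbb(G(1))=\Ebb[\ind_{G(z)}S]=\Ebb[\ind_GS]+o(V(z))$.
\end{proof}

\section{Spacing of the numbers $ap^k$ and overlaps within a block}\label{sec:overlap}

In Sections~\ref{sec:overlap} and~\ref{sec:equi} we take $c_p=0$ and fix $0<\eps<\eta<1/(3k)$. Implied constants and $o$-terms may depend on $\eps$ and $\eta$, but not on the block.

The \emph{block} $\cB(Y)$ is the set of primes in $(Y/W,Y]$. Put
\[
N=\sum_{p\in\cB(Y)}\ind_{E_p},\qquad\mu=\sum_{p\in\cB(Y)}\delta_p .
\]
A block splits into $\ll\cL^{9/10}$ dyadic ranges $(P,2P]$. If $Y/W\ge X^\eta$, Chebyshev's bound gives
\begin{equation}\label{eq:mass}
\sum_{P<p\le2P}f(p)\ll\frac{P^k}{\cL},\qquad\mu\ll\cL^{-1/10}.
\end{equation}
The block is \emph{lower} if $(Y/W,Y]\subseteq[X^\eta,X^{1/(k+1)-\eps}]$, and \emph{upper} if $(Y/W,Y]\subseteq[X^{1/(k+1)+\eps},X^{1/k-\eps}]$. In either case it is \emph{regular}. With $A=X/P^k$, every dyadic range of a regular block satisfies
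\begin{equation}\label{eq:ranges}
A\ge X^\eps,\qquad A\ge PX^\eps\ \text{ (lower block)},\qquad A\le PX^{-\eps}\ \text{ (upper block)}.
\end{equation}

\subsection{Two counting lemmas}

\begin{lemma}[Farey spacing]\label{lem:spacing}
Let $A,A',P,P'\ge1$ and $\Delta>0$.
\begin{enumerate}[(a)]
\item Let $\cN_g$ count the quadruples of positive integers $a\le A$, $a'\le A'$ and distinct primes $p\le P$, $p'\le P'$ with $\gcd(a,a')=g$ and $|\log(ap^k/a'p'^k)|\le\Delta$. Then
\[
\cN_g\le\min\Big\{\pi(P)\pi(P')\Big(1+\frac{2\Delta AA'}{g^2}\Big),\ \frac{AA'}{g^2}\big(1+2\Delta PP'\big)\Big\}.
\]
\item If $|\beta_p|\le1$ and $U>0$, then
\[
\int_\R\Big|\sum_{a\le A}a^{it}\sum_{p\le P}\beta_pp^{ikt}\Big|^2\frac{dt}{1+t^2/U^2}\ll UAP+A^2P^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Distinct fractions with numerators at most $M$ and denominators at most $M'$ have logarithms at least $1/(MM')$ apart. For the first bound, fix $(p,p')$ and count the reduced fractions $(a/g)/(a'/g)$. For the second, fix $(a,a')$ and count the reduced fractions $p/p'$.

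(b) Take $A'=A$ and $P'=P$. By (a),
\[
\sum_g\cN_g\le\sum_g\Big(\min(P^2,A^2/g^2)+\frac{2\Delta A^2P^2}{g^2}\Big)\ll AP+\Delta A^2P^2 .
\]
The quadruples with $p=p'$ number at most $PA(1+2\Delta A)$, which obeys the same bound. Now expand the square and use $\int e^{it\xi}(1+t^2/U^2)^{-1}dt=\pi Ue^{-U|\xi|}$. Taking $\Delta=j/U$, we find that the integral in (b) is $\ll U\sum_{j\ge1}e^{-j}(AP+jA^2P^2/U)$.
\end{proof}

The next lemma uses the sieve bound for two linear forms~\cite[Theorem~2.3]{HR}. Let $u,u'\ge1$ and $v,v'$ be integers with $m=uu'|uv'-u'v|\ne0$. Then an interval of length $J\ge2$ contains
\begin{equation}\label{eq:twin}
\ll\Big(\frac m{\varphi(m)}\Big)^2\frac J{(\log J)^2}
\end{equation}
integers $j$ for which $uj+v$ and $u'j+v'$ are both prime. The constant is absolute.

\begin{lemma}[Prime pairs near a line]\label{lem:line}
Let $Z\le X$, $0<\Delta\le1$, $Z\Delta\ge X^\eps$ and $Z^{-1/2}<\rho\le X$. The number of pairs of distinct primes with $p\le Z$ and $|p'-\rho p|\le\Delta$ is $\ll Z\Delta(\log\cL)^2/\cL^2$.
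\end{lemma}

\begin{proof}
Put $U=\sqrt{Z/\Delta}$. Dirichlet's theorem gives coprime integers $u,u'$ with $1\le u\le U$ and $\theta:=|u\rho-u'|\le1/U$. Since $\rho>1/U$, we have $u'\ge1$. For a pair to be counted, set
\[
h=up'-u'p=u(p'-\rho p)+(u\rho-u')p .
\]
At most one pair has $h=0$. Otherwise $0<|h|\le u\Delta+\theta Z$, which leaves at most $2(u\Delta+\theta Z)$ values of $h$.

For fixed $h$, the identity confines $p$ to an interval of length $\min(Z,2u\Delta/\theta)$. The integer solutions of $up'-u'p=h$ are $(uj+v,u'j+v')$, where $uv'-u'v=h$. So $j$ lies in an interval of length
\[
J=\min(Z/u,\,2\Delta/\theta)\ge\sqrt{Z\Delta}\ge X^{\eps/2}.
\]
Here $m=uu'|h|\le X^{O(1)}$, so $m/\varphi(m)\ll\log\cL$. By \eqref{eq:twin}, each $h$ gives $\ll J(\log\cL)^2/\cL^2$ pairs. Finally $(u\Delta+\theta Z)J\le3Z\Delta$.
\end{proof}

\subsection{Near-disjointness}

We need a theorem of Ford~\cite[Theorem~1(v)]{Ford}. For large $x$ and $100\le y\le\sqrt x$, with $2y\le y^{1+u}\le\min(y^2,x)$,
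\begin{equation}\label{eq:ford}
\#\{a\le x:a\text{ has a divisor in }(y,y^{1+u}]\}\ll xu^{0.08}.
\end{equation}

\begin{proposition}[The intervals of a block rarely overlap]\label{prop:disjoint}
For every regular block, $\Ebb\,(N-1)_+=o(\cL^{-1/10})$.
\end{proposition}

\begin{proof}
For a dyadic range $(P,2P]$, put $A=X/P^k$. If $[ap^k,ap^k+f(p))$ meets $I$, then $X/2\le ap^k\le2X$, and so $2^{-k-1}A\le a\le2A$. We consider only these intervals.

\step{Step 1: Discarding bad intervals.} In a lower block, call an interval \emph{bad} if $a$ has a divisor in $(A/P,AW^2/P]$. In an upper block no interval is bad.

Suppose $a$ is bad. If $P\ge\sqrt A$, put $y=A/P$. Otherwise put $y=P/W^3$ and pass to the complementary divisor, which lies in $(P/W^3,2P]$. In both cases $a$ has a divisor in $(y,yW^4]$, and $X^\eps\le y\le\sqrt A$. By \eqref{eq:ford} with $u\ll\cL^{-1/10}$, there are $o(A)$ such $a$.

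By \eqref{eq:mass}, the bad intervals in each dyadic range have total length $o(X/\cL)$. Let $N^*(y)$ count the good intervals containing $y$. Then $\Ebb(N-N^*)=o(\cL^{-1/10})$. Since
\[
(N-1)_+\le\binom{N^*}2+(N-N^*),
\]
it remains to bound $\Ebb\binom{N^*}2$.

\step{Step 2: Reduction to a count.} Take dyadic ranges with $P/W\le P'\le P$, and put $A'=X/P'^k\ge A$. Let $\cN(P,P')$ count the pairs of distinct good intervals that intersect, with $p\in(P,2P]$ and $p'\in(P',2P']$. Such a pair has $p\ne p'$ and $|ap^k-a'p'^k|\le\kappa(2P)^{k-1}$. Hence
\begin{equation}\label{eq:close}
\Big|\log\frac{ap^k}{a'p'^k}\Big|\le\Delta:=\frac{2^k\kappa}{AP}.
\end{equation}
We claim that
\begin{equation}\label{eq:paircount}
\cN(P,P')\ll A'P'\,\frac{(\log\cL)^2}{\cL^2}.
\end{equation}
Each intersection has length $\ll P'^{k-1}=X/(A'P')$, and there are $\ll\cL^{9/5}$ pairs $(P,P')$. So \eqref{eq:paircount} gives $\Ebb\binom{N^*}2\ll\cL^{-1/5}(\log\cL)^2$, as required.

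\step{Step 3: Lower blocks.} The first interval is good, so $g=\gcd(a,a')$ satisfies $g\le A/P$ or $g>AW^2/P$. Apply Lemma~\ref{lem:spacing}(a) with the bounds $2A,2A',2P,2P'$. Its first estimate shows that the small $g$ contribute
\[
\ll\frac{PP'}{\cL^2}\sum_{g\le A/P}\Big(1+\frac{A'}{Pg^2}\Big)\ll\frac{A'P'}{\cL^2}.
\]
By \eqref{eq:ranges}, $\Delta PP'\ll P'/A\le1$. So its second estimate shows that the large $g$ contribute
\[
\ll\sum_{g>AW^2/P}\frac{AA'}{g^2}\ll\frac{A'P}{W^2}\le\frac{A'P'}W .
\]

\step{Step 4: Upper blocks.} Fix $(a,a')$ and put $\rho=(a/a')^{1/k}\asymp P'/P$. Then \eqref{eq:close} implies $|p'-\rho p|\le\Delta_1:=4\Delta P'$. By \eqref{eq:ranges},
\[
\Delta_1\ll\frac1A\le X^{-\eps},\qquad 2P\Delta_1=\frac{2^{k+3}\kappa P'}A\ge\frac{P'}{A'}\ge X^\eps .
\]
Also $1/W\ll\rho\ll1$. Lemma~\ref{lem:line} with $Z=2P$ therefore gives $\ll(P'/A)(\log\cL)^2/\cL^2$ pairs $(p,p')$. Summing over the $\ll AA'$ pairs $(a,a')$ proves \eqref{eq:paircount}.
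\end{proof}

\section{Equidistribution of a block in coarse sets}\label{sec:equi}

\subsection{A smoothed count}

The Vinogradov--Korobov zero-free region gives the following bound~\cite[Lemma~2]{MRnote}. Fix $\theta>2/3$ and $C>0$. If $\exp((\log x)^\theta)\le Q\le Q'\le x$ and $|t|\le x$, then
\[
\sum_{Q\le q\le Q'}q^{-1-it}\ll\frac{\log x}{1+|t|}+(\log x)^{-C}.
\]
Taking $x=X^2$ and using partial summation, we obtain
\begin{equation}\label{eq:VK}
\sum_{Q<q\le Q'}q^{it}\ll Q\Big(\frac{\cL}{1+|t|}+\cL^{-9}\Big)
\end{equation}
for $\exp(\cL^{3/4})\le Q\le Q'\le\min(2Q,R)$ and $|t|\le X^2$.

\begin{lemma}[Lipschitz test functions]\label{lem:smooth}
Let $X^\eta\le P\le X^{1/k-\eps}$, $A=X/P^k$ and $1\le T\le AP/R$. Let $\phi:\R\to[0,1]$ be $T$-Lipschitz and supported in $[\cL-1,\cL+1]$. Then, uniformly in these data,
\[
\sum_{P<p\le2P}f(p)\sum_{a\ge1}\phi\big(\log(ap^k)\big)=\Big(\sum_{P<p\le2P}\delta_p\Big)\int_\R\phi(u)e^u\,du+o\Big(\frac X\cL\Big).
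\]
\end{lemma}

\begin{proof}
\emph{Step 1: Extracting a prime factor.} Let $\mathcal Q$ be the set of primes in $(\exp(\cL^{3/4}),R]$, and put $\Lambda=\sum_{q\in\mathcal Q}1/q$. Then $\Lambda\to\infty$. Let $\omega(a)$ count the primes of $\mathcal Q$ dividing $a$.

Only $a\le3A$ contribute to the sum. The Tur\'an--Kubilius inequality gives $\sum_{a\le3A}|1-\omega(a)/\Lambda|\ll A\Lambda^{-1/2}$. So by \eqref{eq:mass}, the left side of the lemma equals $\Sigma(\phi)+O(X\cL^{-1}\Lambda^{-1/2})$, where
\[
\Sigma(\phi)=\frac1\Lambda\sum_{q\in\mathcal Q}\ \sum_{P<p\le2P}f(p)\sum_{b\ge1}\phi\big(\log(qbp^k)\big).
\]

\step{Step 2: Low frequencies.} Put $T_0=\cL^{10}$ and $\phi_0(u)=T_0\int_0^{1/T_0}\phi(u+v)\,dv$. This function is $T_0$-Lipschitz and supported in $[\cL-2,\cL+1]$, so its total variation is $O(T_0)$. Comparing the sum over $b$ with an integral gives
\[
\sum_{b\ge1}\phi_0\big(\log(qbp^k)\big)=\frac1{qp^k}\int\phi_0(u)e^u\,du+O(T_0).
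\]
The error terms contribute $\ll RT_0P^k\le X^{1-\eps}$ to $\Sigma(\phi_0)$. Also $\int\phi_0e^u\,du=(1+O(1/T_0))\int\phi e^u\,du$. Thus $\Sigma(\phi_0)$ equals the claimed main term up to $o(X/\cL)$.

\step{Step 3: High frequencies.} With $\widehat\phi(t)=\int\phi(u)e^{-itu}\,du$, the transform of $\phi-\phi_0$ is $\widehat\phi(t)m(t)$, where
\[
m(t)=1-T_0\int_0^{1/T_0}e^{itv}\,dv,\qquad|m(t)|\le\min(2,|t|/T_0).
\]
Split $\mathcal Q$ into at most $\cL$ ranges $(Q,Q']$ with $Q'\le2Q$. In such a range only $b\le B:=3A/Q$ contribute. By Fourier inversion, its contribution to $\Lambda\Sigma(\phi-\phi_0)$ is
\begin{equation}\label{eq:integral}
\frac1{2\pi}\int_\R\widehat\phi(t)\,m(t)\Big(\sum_{Q<q\le Q'}q^{it}\Big)\Phi(t)\,dt,\qquad\Phi(t)=\sum_{b\le B}b^{it}\sum_{P<p\le2P}f(p)p^{ikt}.
\end{equation}
Plancherel's identity gives
\begin{equation}\label{eq:planch}
\int|\widehat\phi(t)|^2(1+t^2/T^2)\,dt=2\pi\int(\phi^2+\phi'^2/T^2)\ll1 .
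\end{equation}
Since $Q\le R$, we have $T\le BP$. Lemma~\ref{lem:spacing}(b) therefore gives
\begin{equation}\label{eq:meanvalue}
\int|\Phi(t)|^2\frac{dt}{1+t^2/T^2}\ll P^{2k-2}(TBP+B^2P^2)\ll(X/Q)^2 .
\end{equation}

For $|t|\le X^2$, \eqref{eq:VK} shows that $m(t)\sum_qq^{it}\ll Q\cL^{-9}$. By Cauchy--Schwarz, \eqref{eq:planch} and \eqref{eq:meanvalue}, this part of \eqref{eq:integral} is $\ll X\cL^{-9}$.

For $|t|>X^2$ we have $(1+t^2/T^2)^{-1}\le2T^2X^{-4}(1+t^2/X^4)^{-1}$. Using Lemma~\ref{lem:spacing}(b) with $U=X^2$, together with $T\le BP\ll X$, we get
\[
\int_{|t|>X^2}|\Phi(t)|^2\frac{dt}{1+t^2/T^2}\ll\frac{T^2}{X^2}\,P^{2k-2}BP\ll\frac{(X/Q)^2}X .
\]
With the trivial bound for the sum over $q$, this part of \eqref{eq:integral} is $\ll X^{1/2}$. Summing over the ranges gives $\Sigma(\phi-\phi_0)\ll X\cL^{-8}$.
\end{proof}

\subsection{Passage to coarse sets}

\begin{proposition}[A block removes its expected share]\label{prop:equi}
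If $\cB(Y)$ is regular and $G$ is $Y$-coarse, then, uniformly in $G$,
\[
\Ebb[\ind_GN]=\mu\,\Pbb(G)+o(\cL^{-1/10}).
\]
\end{proposition}

\begin{proof}
We may assume that $G$ is nonempty. Put $T=X/(Y^{k-1}R)$ and $\Gamma=\log G$, and define
\begin{align*}
\phi^+(u)&=\max\{0,\min\{1,\,2-T\operatorname{dist}(u,\Gamma)\}\},\\
\phi^-(u)&=\max\{0,\min\{1,\,T\operatorname{dist}(u,\R\setminus\Gamma)-1\}\}.
\end{align*}
Both functions are $T$-Lipschitz and supported in $[\cL-1,\cL+1]$. They agree with $\ind_\Gamma$ except within $2/T$ of the boundary of $\Gamma$, which has at most $2T/R$ points. Hence
\[
\int\phi^\pm(u)e^u\,du=|G|+O(X/R).
\]
Moreover, $\phi^-(u)\le\ind_\Gamma(v)\le\phi^+(u)$ whenever $|u-v|\le1/T$.

Let $p\in\cB(Y)$. If $ap^k\ge X/3$, then $\log y$ varies by at most $3\kappa Y^{k-1}/X\le1/T$ on $[ap^k,ap^k+f(p))$. Therefore
\[
f(p)\,\phi^-(\log ap^k)\le\big|G\cap[ap^k,ap^k+f(p))\big|\le f(p)\,\phi^+(\log ap^k).
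\]
If $0<ap^k<X/3$, all three quantities vanish, and the intervals with $a\le0$ miss $I$.

Now sum over $a$ and $p$. Each dyadic range of the block has $T\le X/(P^{k-1}R)=AP/R$, so Lemma~\ref{lem:smooth} applies to $\phi^\pm$. There are $\ll\cL^{9/10}$ ranges, each with error $o(X/\cL)$.
\end{proof}

\section{Descent through the blocks}\label{sec:descent}

\subsection{The asymptotic formula}

\begin{proposition}[The large primes]\label{prop:large}
Let $c_p=0$, fix $\eta\in(0,1/(3k))$, and put $z=X^\eta$. Then
\[
\Pbb(G(z))=\prod_{z<p\le X^{1/k}}(1-\delta_p)+o(1).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Choice of blocks.} Fix a small $\eps\in(0,\eta)$. Among the blocks $\cB(Y)$ with $Y=X^{1/k-\eps}(WR^3)^{-i}$, $i\ge0$, keep the regular ones. Call them $\cB(Y_1),\dots,\cB(Y_\ell)$, with $Y_1>\dots>Y_\ell$. Then $\ell\ll\cL^{1/10}$. Write $N_j$ and $\mu_j$ for the count and the mass of the $j$th block.

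Let $\mathcal U$ be the set of primes in $(z,(2X)^{1/k}]$ that lie in none of them. Each prime of $\mathcal U$ lies in one of the following:
\begin{itemize}
\item the range $p>X^{1/k-\eps}$, or the range $|\log p/\cL-1/(k+1)|\le\eps$;
\item one of at most three irregular blocks that straddle an endpoint, each with $\sum1/p\ll\cL^{-1/10}$;
\item one of $\ll\cL^{1/10}$ gaps $(Y,YR^3]$ between blocks, each with $\sum1/p\ll\cL^{-1/5}$.
\end{itemize}
So $\sum_{p\in\mathcal U}\delta_p=O(\eps)+o(1)$, with an $O$-constant depending only on $k$ and $\kappa$.

\step{Step 2: The recursion.} Let $G_0=I$ and $G_j=G_{j-1}\cap\{N_j=0\}$. The primes in the first $j-1$ blocks exceed $Y_jR^3$, so $G_{j-1}$ is $Y_j$-coarse by Lemma~\ref{lem:coarse}. Since $\ind_{N=0}=1-N+(N-1)_+$, Propositions~\ref{prop:disjoint} and~\ref{prop:equi} give
\[
\Pbb(G_j)=(1-\mu_j)\,\Pbb(G_{j-1})+o(\cL^{-1/10}),
\]
uniformly in $j$. Iterating, we obtain $\Pbb(G_\ell)=\prod_j(1-\mu_j)+o(1)$.

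\step{Step 3: Restoring the other primes.} By \eqref{eq:mass}, $\sum_j\mu_j^2=o(1)$. So $\prod_j(1-\mu_j)$ differs by $o(1)$ from the product of $1-\delta_p$ over the primes in the blocks. Including the primes of $\mathcal U$ changes this product by $O(\eps)+o(1)$. By Lemma~\ref{lem:coarse}, it changes the probability by $O(\eps)+o(1)$ as well. Let $X\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c_p=0$. For large $X$, a real number $y\in I$ lies in $G(1)$ exactly when $\lfloor y\rfloor$ has no representation of the required form. Indeed, a representation forces $p^k<2X$, and for these primes the intervals with $a\le0$ miss $I$.

For fixed $\eta$, the product in Proposition~\ref{prop:large} is $\gg_\eta1$ by \eqref{eq:dimension}. Propositions~\ref{prop:small} and~\ref{prop:large} therefore give
\[
\Pbb(G(1))=V(X^{1/k})\big(1+O(e^{-1/(3k\eta)})+o(1)\big).
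\]
As $\eta$ is arbitrarily small, $\Pbb(G(1))=(1+o(1))V(X^{1/k})$.

Apply this to each $X=x/2^i$, $i\ge1$, with $X\ge x/(\log x)^{\kappa+1}$. For these $X$ we have $V(X^{1/k})=(1+o(1))V(x^{1/k})$ uniformly. The integers left over number $O(x/(\log x)^{\kappa+1})$, which is $o(xV(x^{1/k}))$ by \eqref{eq:dimension}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:erdos}]
Take $k=2$ and $f(p)=p$. Mertens' theorem gives $V(\sqrt x)\sim2e^{-\gamma}/\log x$.

For the second statement, take $f(p)=\lceil cp\rceil$ for $p>c+1$ and $f(p)=0$ otherwise. This function is admissible with $\kappa=c+1$. Since $\delta_p=c/p+O_c(p^{-2})$, we have $V(\sqrt x)\sim C_c(\log x)^{-c}$ with $C_c>0$.
\end{proof}

\subsection{The law of the representing primes}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
(a) Choose a random set $\mathcal S$ of primes up to $\sqrt x$, including each $p$ independently with probability $1-\vartheta_p$. Theorem~\ref{thm:main} with $k=2$ and $f(p)=p\ind_{p\in\mathcal S}$ gives, uniformly in $\mathcal S$,
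\[
\#\{n\le x:\mathcal R(n)\cap\mathcal S=\emptyset\}=(1+o(1))\,x\prod_{p\in\mathcal S}(1-1/p).
\]
Averaging over $\mathcal S$ proves (a).

(b) Fix $\xi\ge0$ and take $\vartheta_p=\xi/\log\log x$. The product in (a) equals
\[
\prod_{p\le\sqrt x}\Big(1-\frac1p\Big)\Big(1+\frac{\vartheta_p}{p-1}\Big)\sim\frac{2e^{-\gamma}}{\log x}\,e^\xi .
\]
Let $b_j(x)$ be the count in (b) divided by $2e^{-\gamma}x(\log\log x)^j/\log x$. Then $\sum_jb_j(x)\xi^j\to e^\xi$ for every $\xi\ge0$. The coefficients are nonnegative, so these polynomials are locally bounded on $\mathbb C$. By Vitali's theorem they converge locally uniformly, and hence $b_j(x)\to1/j!$.

(c) Take $\vartheta_p=\xi_i\in[0,1]$ for $p\in(x^{\alpha_i},x^{\beta_i}]$, and $\vartheta_p=1$ otherwise. The product in (a) tends to $\prod_i(\beta_i/\alpha_i)^{\xi_i-1}$. This is the joint generating function of the stated Poisson variables.
\end{proof}

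\subsection{Arbitrary intervals}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
We may assume that $x=X$ is an integer and translate $[1,x]$ to $I$. Take $k=2$, with $f(p)=p$ for $p\le\sqrt X$ and $f(p)=0$ otherwise. The shifts $c_p$ are now arbitrary. Put $G_0=G(X^{1/4})$. The union bound gives
\[
\Pbb(G_0)\ge1-\sum_{X^{1/4}<p\le\sqrt X}\Big(\frac1p+\frac pX\Big)=1-\log2-o(1).
\]

Fix a small $\eta$ and let $z=X^\eta$. Use the blocks $\cB(Y_j)$ with $Y_j=X^{1/4}R^{-3}(WR^3)^{1-j}$, for all $j\ge1$ such that $Y_j/W\ge z$. Put $G_j=G_{j-1}\cap\{N_j=0\}$. Again $G_{j-1}$ is $Y_j$-coarse. Apply Proposition~\ref{prop:level} to $F=N_j$, with both of its parameters equal to $Y_j$. Since $\ind_{N=0}\ge1-N$, it gives
\[
\Pbb(G_j)\ge(1-\mu_j)\,\Pbb(G_{j-1})-O(\cL^{-1}).
\]
The primes in $(z,X^{1/4}]$ outside the blocks have reciprocal sum $o(1)$. Iterating as in Proposition~\ref{prop:large}, we obtain
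\[
\Pbb(G(z))\ge(1-\log2)\prod_{z<p\le X^{1/4}}(1-1/p)-o(1).
\]
Now apply Proposition~\ref{prop:small} and let $\eta\to0$. This gives $\Pbb(G(1))\ge(1-\log2-o(1))V(X^{1/4})$, and $V(X^{1/4})\sim4e^{-\gamma}/\log X$.
\end{proof}

\subsection{Concluding remarks}

The hypothesis $k\ge2$ enters through Lemma~\ref{lem:coarse}. For $k=1$ and $f(p)=1$, the removed intervals all have length one and the scales do not separate. The conclusion of Theorem~\ref{thm:main} then fails by the factor $2e^{-\gamma}$, as the prime number theorem shows.

\begin{remark}[Scope]
On the basis of computations, Selfridge and Wagstaff suggested that infinitely many exceptions remain when $p$ in \eqref{eq:rep} may be any integer at least $2$; see~\cite{Bloom}. We do not settle this variant, nor the expectation recorded there that its exceptions up to $x$ number $O(x^c)$ for some $c<1$. With all integer moduli, each dyadic range has mass about $\log2$. The gaps between our blocks could then no longer be discarded.
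\end{remark}

\end{document}
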